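# Prompt Scheduling for Selfish Agents via Doubling Windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Eden, Feldman, Fiat and Taub that an anonymous menu without prices can schedule selfish jobs promptly, with competitive ratio $O(\log P_{\max})$ for the sum of completion times. The menu is given by an explicit formula, and its analysis rests on one counting argument. With prices, the same menu improves their bounds for weighted jobs.

## 1 Introduction

Jobs arrive over time to be served on $m$ identical machines. Each job is a selfish agent that has a private processing time and wants to finish early. The social goal is a small sum of completion times.

A scheduler is *prompt* if it tells each job, on arrival, exactly when and where it will run. A simple way to do this is to display a menu of free time intervals and let the job pick one. The difficulty is to keep early intervals available for short jobs that may never come, without delaying everybody else too much.

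The main theorem of Eden, Feldman, Fiat and Taub [4, Theorem 1] is that a deterministic menu without prices can achieve competitive ratio $O(\log P_{\max})$ against the optimal preemptive schedule. Here $P_{\max}$ is the largest processing time, which is not known in advance. Their menu cuts the timeline into recursively defined interval sequences and maintains this partition by four update rules. Their analysis uses an induction over the sequences, two further occupancy lemmas, and two case analyses of where a job's release and completion times fall in the partition.

We prove this theorem in the same model, with a different menu. Each interval length is sent, by a formula, to a time window $[T,2T]$, and is offered on the least loaded machine of that window. The key step is that no window overflows (Lemma 1). Section 3 contains the entire proof and uses no outside result.

The remaining sections are supplements. Section 4 gives a short calculation for the matching lower bound of [4]. Section 5 adds prices and treats the two weighted scenarios of [4]. Table 1 lists the bounds.

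| Processing times | Weights | Upper bound in [4] | Upper bound here | Lower bound [4] |
|---|---|---|---|---|
| arbitrary | $1$ | $O(\log P_{\max})$ | $32(2+\lceil\log P_{\max}\rceil)$ | $\Omega(\log P_{\max})$ |
| arbitrary | at most $B$ | $O((\log n+\log P_{\max})\log B)$ | $O(\log P_{\max}+\log B)$ | $\Omega(\log P_{\max}+\log B)$ |
| $1$ | arbitrary | $O(\log W_{\max}(\log\log W_{\max}+\log n))$ | $O(\log W_{\max}\log n)$ | $\Omega(\log W_{\max})$ |

*Table 1: Competitive ratios for $n$ jobs. The bound $B$ is known in advance, while $n$, $P_{\max}$ and the largest weight $W_{\max}$ are not.*

### 1.1 Related Work

The closest work is [4], and we know of no other proof of its main theorem. From it we take the model, the use of interval lengths that are powers of two, and the principle that all lengths deserve equal shares of time. The volume of the earlier jobs that are no longer than a given job also comes from [4]. There it is a tool of the analysis, and here it defines the menu.

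Bansal, Chan and Pruhs [2] study a non-strategic problem in which each arriving job is quoted a due date rather than an execution interval. The idea of inflating a promise by a logarithmic factor, to leave room for other classes of jobs, appears there.

Our other ingredients are classical. Hall, Schulz, Shmoys and Wein [6] use doubling windows to minimize completion times online, though not promptly. The least loaded machine rule is due to Graham [5]. Lemma 3 is a weak form of the bound of Eastman, Even and Isaacs [3]. The prices in Section 5 follow the payment formula of Myerson [7] and of Archer and Tardos [1].

## 2 The Model

We use the model of [4]. Jobs $1,\dots,n$ arrive in this order, at release times $0\le r_1\le\dots\le r_n$. Job $j$ has a private processing time $p_j\ge1$ and a private weight $w_j\ge 1$.

On arrival, job $j$ sees a menu of entries $([b,e],q,\pi)$. Here $[b,e]$ is an unreserved interval on machine $q$, with integer endpoints and $b\ge r_j$, and $\pi$ is a price. Among the entries with $e-b\ge p_j$, the job picks one that minimizes $w_j(b+p_j)+\pi$, breaking ties arbitrarily. It runs without preemption and completes at time $c_j=b+p_j$.

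The menu is *anonymous*: it depends only on the current time and on the entries chosen so far. There is *no feedback*: processing times are never reported, and a chosen interval stays reserved in full.

Let $\mathrm{OPT}$ be the minimum of $\sum_j w_jc_j$ over all offline preemptive schedules. A mechanism is $\rho$-competitive if it always achieves $\sum_j w_jc_j\le\rho\cdot\mathrm{OPT}$.

Unless stated otherwise, weights are $1$ and there are no prices, so a job takes the earliest interval in which it fits. Logarithms are to base $2$, and are read as at least $1$ inside $O(\cdot)$. A *power of two* is one of $1,2,4,\dots$

## 3 A Dynamic Menu for Jobs with Arbitrary Processing Times

Section 3.1 explains the idea, Section 3.2 defines the menu, and Section 3.3 analyzes it.

### 3.1 Warmup: equal shares

Suppose we knew that all processing times lie in $\{1,2,\dots,2^K\}$. We could give each length a $1/(K+1)$ share of every window. A job would then go to a window near time $(K+1)V/m$, where $V$ is the volume of the jobs of its length so far.

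This has two defects. First, a job with a popular length would rather take a longer interval in an earlier window. Second, $K$ is unknown, and using the largest length seen so far may hand out the shares $1,\frac12,\frac13,\dots$, whose sum is unbounded. One change repairs both defects: let $V$ count the shorter jobs too.

### 3.2 The menu

For each power of two $T$, *window* $T$ is the period $[T,2T]$ on all machines. Every menu entry is associated with a window, and a job is *assigned* to the window of the entry it picks.

The *length* $x_i$ of job $i$ is the length of the interval it picks, and $\mathrm{vol}(S)=\sum_{i\in S}x_i$. The *load* of a machine in a window is the volume of the jobs assigned so far to that window on that machine.

> **The menu for job $j$.** There is one entry for each $x=1,2,4,\dots$
>
> - Set $V_j(x)=x+\mathrm{vol}\{i<j: x_i\le x\}$ and $L_j(x)=1+\log\max\{x_1,\dots,x_{j-1},x\}$.
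> - Let $T=T_j(x)$ be the least power of two such that
> $$T\ \ge\ \max\Big\{r_j,\ 4x,\ \frac{4\,L_j(x)\,V_j(x)}{m}\Big\}.\tag{1}$$
> - Let $q$ be the first machine of minimum load in window $T$, and let $\ell$ be that load. On machine $q$, offer the interval
> $$[\,T+2\ell+x,\ \ T+2\ell+2x\,].\tag{2}$$

Thus each machine fills a window from left to right, and each interval is preceded by an idle gap of the same length. The gap makes a job strictly prefer a shorter interval to a longer one.

We write $V_j,L_j,T_j$ for the values at the chosen length $x=x_j$.

### 3.3 Analysis

The first lemma holds whichever entries the jobs pick.

**Lemma 1.** *The set $S$ of jobs assigned to window $T$ satisfies $\mathrm{vol}(S)\le mT/4$.*

*Proof.* Assume $S\neq\emptyset$, and let $2^K$ be the largest length in $S$. Fix $x\in\{1,2,4,\dots,2^K\}$, and let $j$ be the last job in $S$ whose length is at least $x$.

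Every job of length $x$ in $S$ has index at most $j$ and length at most $x_j$, so it is counted in $V_j$. The jobs of length $2^K$ in $S$ also have index at most $j$, so $L_j\ge K+1$. By (1),
$$\mathrm{vol}\{i\in S:x_i=x\}\ \le\ V_j\ \le\ \frac{mT}{4L_j}\ \le\ \frac{mT}{4(K+1)}.$$
Sum over the $K+1$ values of $x$. ∎

It follows that the menu is valid and that selfish jobs choose as intended.

**Lemma 2.** *Every interval offered to job $j$ lies in its window, starts after $r_j$, and is unreserved. Its start time is strictly increasing in $x$. Hence $x_j=2^{\lceil\log p_j\rceil}<2p_j$.*

*Proof.* In (2) we have $\ell\le T/4$ by Lemma 1, and $x\le T/4$ by (1). So the interval starts after $T\ge r_j$ and ends by $2T$. Earlier reservations on machine $q$ lie in other windows or in $[T,T+2\ell]$, so the interval is unreserved.

The functions $V_j(x)$ and $L_j(x)$ are nondecreasing in $x$, and so is $T_j(x)$. A longer interval therefore lies either in a later window, or in the same window with the same $\ell$. In both cases it starts strictly later. So job $j$ picks the shortest interval in which it fits. ∎

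We compare the resulting schedule with two standard lower bounds.

**Lemma 3.** *We have $\mathrm{OPT}\ge\sum_j(r_j+p_j)$ and $\mathrm{OPT}\ge\frac1m\sum_j\sum_{i\le j}\min\{p_i,p_j\}$.*

*Proof.* The optimal completion times satisfy
$$c_j^*\ge r_j+p_j\qquad\text{and}\qquad m\,c_j^*\ge\sum_{i:\,c_i^*\le c_j^*}p_i .$$
Sum each inequality over $j$. In the second sum, every pair $i\le j$ contributes at least one of $p_i$ and $p_j$. ∎

**Theorem 1.** *For any number of machines, the deterministic, anonymous, price-free menu of Section 3.2 is $32(2+\lceil\log P_{\max}\rceil)$-competitive for the sum of completion times.*

*Proof.* Let $L=1+\lceil\log P_{\max}\rceil$. By Lemma 2, $L_j\le L$ and
$$V_j\le\sum_{i\le j}\min\{x_i,x_j\}\le2\sum_{i\le j}\min\{p_i,p_j\}.$$
Job $j$ finishes by time $2T_j$, and $T_j$ is at most twice the right side of (1). Hence
$$c_j\ \le\ 4\max\Big\{r_j,\,4x_j,\,\frac{4L_jV_j}{m}\Big\}\ \le\ 32(r_j+p_j)+\frac{32L}{m}\sum_{i\le j}\min\{p_i,p_j\}.\tag{3}$$
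Summing over $j$ and applying Lemma 3 gives $\sum_jc_j\le32(1+L)\,\mathrm{OPT}$. ∎

**Remark.** The menu also keeps the side properties noted in [4].

1. If the entries are shown in order, job $j$ accepts entry number $1+\lceil\log p_j\rceil$.
2. No job gains by arriving late. As time passes and other jobs choose, neither the right side of (1) nor the minimum load of a window decreases, so the offer of each length can only move later.
3. When processing times are powers of two, the guarantee holds job by job against the shortest remaining processing time rule, with ties broken by index. That rule finishes all jobs counted in $V_j$ no later than job $j$. By the first inequality in (3), $c_j$ is at most $16L$ times the completion time of $j$ under that rule.

## 4 A Lower Bound for Prompt Online Algorithms

We use $m$ copies of the input of [4, Section 4]. Let $P=2^K$. For $i=0,\dots,K$, batch $i$ consists of $m2^i$ jobs with processing time $P/2^i$, released at time $0$. The input $\sigma_i$ consists of batches $0,\dots,i$, in this order.

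**Theorem 2** ([4]). *If a prompt algorithm, possibly randomized, is $\rho$-competitive in expectation on $\sigma_0,\dots,\sigma_K$, then $\rho\ge(1+\log P)/8$.*

*Proof.* Spreading each batch evenly over the machines and running the batches in reverse order shows that
$$\mathrm{OPT}(\sigma_i)\le\sum_{h=0}^i m2^h(i-h+1)P\le 4m2^iP.$$
So on input $\sigma_i$, batch $i$ contributes at most $4\rho mP^2$ to $\mathbb E[\sum_j p_jc_j]$. By promptness, it contributes the same amount on input $\sigma_K$.

On the other hand, the jobs of a machine with total processing time $Q$ satisfy $\sum_j p_jc_j\ge\sum_{i\le j}p_ip_j\ge Q^2/2$. On $\sigma_K$, the average of $Q$ over the machines is $(K+1)P$. By convexity,
$$\frac{m(K+1)^2P^2}{2}\ \le\ \mathbb E\Big[\sum_jp_jc_j\Big]\ \le\ (K+1)\cdot4\rho mP^2 .$$
Thus $\rho\ge (K+1)/8$. ∎

## 5 Pricing the Menu for Weighted Jobs

We consider the two weighted scenarios of [4]:

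- **(a)** Processing times are arbitrary, and weights are at most a known bound $B$, which we round up to a power of two.
- **(b)** Processing times are $1$, and nothing is known about the weights.

### 5.1 The menu

Entries are now indexed by pairs $(x,v)$ of powers of two, where $v$ stands for a weight. We require $v\le B$ in (a) and $x=1$ in (b). Several pairs may give the same entry. For job $i$ we record the pair $(x_i,v_i)$ with the least $v_i$ that gives the entry it picked.

> **The priced menu for job $j$.** For each pair $(x,v)$:
>
> - Set $V_j(x,v)=x+\mathrm{vol}\{i<j: x_i/v_i\le x/v\}$.
> - In (a), set $L_j(x)=1+\log B+\log\max\{x_1,\dots,x_{j-1},x\}$.
> - In (b), set $L_j(x)=2(1+d_j)(2+\log j)$, where $d_j$ is the number of distinct values among $v_1,\dots,v_{j-1}$.
> - Using these values, choose the window, machine and interval by (1) and (2). Let $b_j(x,v)$ be the start time.
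> - Set the price to $\pi_j(x,v)=\int_0^v\big(b_j(x,u)-b_j(x,v)\big)\,du$.
>
> For real $u$, $b_j(x,u)$ means $b_j(x,\hat u)$, where $\hat u$ is the largest power of two not exceeding $\max\{u,1\}$.

Now $V_j$, $L_j$ and the window of job $j$ refer to its recorded pair.

### 5.2 Analysis

**Lemma 4.** *In both scenarios, the set $S$ of jobs assigned to window $T$ satisfies $\mathrm{vol}(S)\le mT/4$.*

*Proof.* Assume $S\ne\emptyset$.

(a) Let $2^K/B$ be the largest ratio $x_i/v_i$ in $S$. All ratios in $S$ lie among the $K+1$ values $1/B,2/B,\dots,2^K/B$. A job with the largest ratio has length at least $2^K/B$, so $L_j\ge K+1$ from that job on. The proof of Lemma 1 now applies, with jobs grouped and compared by ratio instead of by length.

(b) Let $s=|S|=\mathrm{vol}(S)$. The last $\lceil s/2\rceil$ jobs of $S$ have indices greater than $s/2$. Group these jobs by $v_i$, and order the groups by their last jobs. If $j$ is the last job of the $g$th group, then $d_j\ge g-1$, so $L_j\ge2g(1+\log s)$. The whole group is counted in $V_j$, so by (1) its size is at most $mT/(8g(1+\log s))$. Since $\sum_{g\le s}1/g\le1+\log s$, we get $s/2\le mT/8$. ∎

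As in Lemma 2, it follows that the offers are valid and lie in their windows, and that $b_j(x,v)$ is strictly increasing in $x$. Since $V_j(x,v)$ is nonincreasing in $v$, so are the window and $b_j(x,v)$. In particular, prices are nonnegative. For fixed $x$, values of $v$ with the same start time give the same machine and price, and hence the same entry.

**Lemma 5.** *Job $j$ picks the entry of a pair $(x_j,v)$ with $x_j=2^{\lceil\log p_j\rceil}$ and $w_j/2\le v\le w_j$. In particular, $v_j\le w_j$.*

*Proof.* Write $w=w_j$ and $b=b_j$. Apart from the constant $wp_j$, the cost of a pair $(x,v)$ with $x\ge p_j$ is
$$w\,b(x,v)+\pi_j(x,v)=\int_0^w b(x,u)\,du+\int_v^w\big(b(x,v)-b(x,u)\big)\,du .$$
The first integral is strictly increasing in $x$. The second is nonnegative by monotonicity, also when $v>w$, and it vanishes at $v=\hat w$. So the job picks the least $x\ge p_j$, and a value $v$ for which the second integral vanishes.

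If $v>w$, this forces $b(x,v)=b(x,\hat w)$. If $v<w/2$, it forces $b(x,v)=b(x,v')$, where $v'$ is the power of two in $[w/2,w)$. In either case a value in $[w/2,w]$ gives the same entry. ∎

**Theorem 3.** *For the sum of weighted completion times, the priced menu is $O(\log P_{\max}+\log B)$-competitive in scenario (a), and $O(\log W_{\max}\log n)$-competitive in scenario (b).*

*Proof.* Multiplying the two inequalities in the proof of Lemma 3 by $w_j$ and summing gives
$$\mathrm{OPT}\ge\sum_jw_j(r_j+p_j),\qquad \mathrm{OPT}\ge\frac1m\sum_j\sum_{i\le j}\min\{w_jp_i,\,w_ip_j\}.$$
Fix $j$, and take $v$ from Lemma 5. Every $i\le j$ satisfies $w_jx_i\le2w_jp_i$. Every $i<j$ counted in $V_j(x_j,v)$ also satisfies $w_jx_i\le2vx_i\le2v_ix_j\le4w_ip_j$. Therefore
$$w_jV_j(x_j,v)\le4\sum_{i\le j}\min\{w_jp_i,\,w_ip_j\}.$$
Let $L=\max_jL_j$. As in (3), $c_j\le32(r_j+p_j)+16L\,V_j(x_j,v)/m$. Hence $\sum_jw_jc_j\le(32+64L)\,\mathrm{OPT}$.

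Finally, Lemma 5 gives $L\le1+\log B+\lceil\log P_{\max}\rceil$ in (a), and $L\le2(2+\log W_{\max})(2+\log n)$ in (b). ∎
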